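# The Markov brothers' inequality on arbitrary plane continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp Markov inequality for derivatives of every order on an arbitrary plane continuum, with capacity replaced by a larger quantity, the $d$-th Chebyshev constant. It strengthens Eremenko's inequality, gives the best constant in terms of the diameter, and contains the classical inequality of the Markov brothers. The proof is elementary and extends to disconnected sets. We also find the limit of the normalized Markov factors of every continuum, with no smoothness assumption.

## 1. Introduction

A *continuum* is a compact connected subset of $\mathbb C$ with more than one point. We write $\|\cdot\|_E$ for the supremum norm on $E$ and $\mathcal P_d$ for the complex polynomials of degree at most $d$, where $d\ge1$. The Chebyshev polynomial $T_d$ satisfies
$$T_d^{(k)}(1)=\frac{d^2(d^2-1^2)\cdots(d^2-(k-1)^2)}{(2k-1)!!}.$$

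### Known results

The inequality of A. A. and V. A. Markov states that $\|f^{(k)}\|_{[-1,1]}\le T_d^{(k)}(1)\|f\|_{[-1,1]}$ for $f\in\mathcal P_d$. For an arbitrary continuum $E$, Eremenko [E] improved a bound of Pommerenke [P] to
$$\operatorname{cap}E\;\|f'\|_E\le 2^{1/d-1}d^2\|f\|_E. \tag{1}$$
He used quasiconformal deformations to reduce (1) to the case of a connected lemniscate, which is due to Eremenko and Lempert [EL]. He deduced that
$$\operatorname{diam}E\;\|f'\|_E\le 2^{1/d+1}d^2\|f\|_E, \tag{2}$$
and remarked that equality never holds in (2) and that he had no direct proof of it. Neither (1) nor (2) gives Markov's constant on an interval.

To my knowledge, (1) and (2) have remained the best general bounds. The closest later results are these.

* Dubinin [D1, D2] proved sharp distortion theorems and Markov-type inequalities that involve the critical values of $f$. In particular, if the whole set $\{|f|\le\|f\|_E\}$ is connected, then [EL] and [D1, Corollary 2] remove the factor $2^{1/d}$ from (2).
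* Jatar and Ng [JN, Theorem 3] replaced the constant in (1) by $(2/(2d-1))^{1/d}d^2/2$ when $E$ is the closure of a maximal lemniscate domain on which $f$ is univalent.
* For $k\ge2$, bounds on general continua follow by iterating (1), or from the Hölder continuity of the Green function (see [BB], and [BP] for the converse implication). They do not give the sharp constants.
* Totik [T] found the asymptotically sharp constants for all derivatives on $C^2$ Jordan arcs; see also [KNT].

### New results

For an infinite compact set $E$ put
$$t_d(E)=\min\{\|P\|_E: P \text{ monic of degree } d\},\qquad \rho_d(E)=\big(2^{d-1}t_d(E)\big)^{1/d}.$$
Then $\rho_d([-1,1])=1$ and $\rho_d(\alpha E+\beta)=|\alpha|\rho_d(E)$. Every continuum satisfies the classical bounds (recalled in §3)
$$\rho_d(E)\ge 2^{1-1/d}\operatorname{cap}E,\qquad \rho_d(E)\ge\tfrac12\operatorname{diam}E. \tag{3}$$
Let $L_d=\{z:|T_d(z)|\le1\}$.

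**Theorem 1.** *Let $E$ be a continuum, $f\in\mathcal P_d$ and $1\le k\le d$. Then*
$$\rho_d(E)^k\,\|f^{(k)}\|_E\le T_d^{(k)}(1)\,\|f\|_E. \tag{4}$$
*In particular,*
$$(\operatorname{cap}E)^k\,\|f^{(k)}\|_E\le 2^{k/d-k}\,T_d^{(k)}(1)\,\|f\|_E, \tag{5}$$
$$(\operatorname{diam}E)^k\,\|f^{(k)}\|_E\le 2^{k}\,T_d^{(k)}(1)\,\|f\|_E. \tag{6}$$
*All three constants are best possible for all $d$ and $k$.*

*If $k<d$ and $f\not\equiv0$, equality holds in (4) if and only if, after an affine change of variable and multiplication of $f$ by a constant, $f=T_d$, $1\in E\subset L_d$ and $\rho_d(E)=1$.*

Already for $k=1$, (4) is strictly stronger than (1) whenever $t_d(E)>(\operatorname{cap}E)^d$. By the maximum principle, this holds unless the outer boundary of $E$ is a lemniscate of degree $d$.

Inequality (6) says that the Markov brothers' inequality holds verbatim on every continuum of diameter 2. In particular, the sharp constant in (2) is $2d^2$.

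For no $E$ can $\rho_d(E)$ be replaced by a larger number that works for all $k$. Indeed, for $k=d$ the polynomial realizing $t_d(E)$ gives equality in (4).

Theorem 1 follows from a pointwise inequality that does not require connectedness. For $z_0\in\mathbb C$ let $R=\max_{z\in E}|z-z_0|$. Let $\gamma_E(z_0)$ be the Lebesgue measure of the set of $r\in[0,R]$ for which the circle $|z-z_0|=r$ misses $E$. For a continuum, $\gamma_E(z_0)=\operatorname{dist}(z_0,E)$.

**Theorem 2.** *Let $E\subset\mathbb C$ be an infinite compact set and $\rho=\rho_d(E)$. For $f\in\mathcal P_d$, $z_0\in\mathbb C$ and $0\le k\le d$,*
$$|f^{(k)}(z_0)|\le \rho^{-k}\,T_d^{(k)}\!\Big(1+\frac{\gamma_E(z_0)}{\rho}\Big)\|f\|_E .$$
*If $\gamma_E(z_0)=0$ and $f\not\equiv0$, then $T_d^{(k)}(1)$ may be replaced by $T_d^{(k)}(x)$, where $x\in[\cos\frac{\pi}{2d},1]$ is defined by $T_d(x)=|f(z_0)|/\|f\|_E$.*

Next we determine the asymptotically best constant for each individual continuum. Put
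$$M_{d,k}(E)=\max\{\|f^{(k)}\|_E: f\in\mathcal P_d,\ \|f\|_E\le1\}.$$
Let $g$ be the Green function of the unbounded component $\Omega$ of $\mathbb C\setminus E$ with pole at infinity, extended by zero. For $t>0$ let $\delta(t)=\operatorname{dist}(E,\{g=t\})$.

**Theorem 3.** *For every continuum $E$ the limit $\Lambda(E)=\lim_{t\to0}t^2/(2\delta(t))$ exists, and for every $k\ge1$*
$$\lim_{d\to\infty}\frac{M_{d,k}(E)}{d^{2k}}=\frac{\Lambda(E)^k}{(2k-1)!!}.$$
*Moreover, $0\le\Lambda(E)\le 1/(2\operatorname{cap}E)$, with equality on the right exactly when $E$ is a segment.*

This extends Totik's theorem from $C^2$ arcs to all continua. It also lowers the coefficient of $d^2$ in (1), for large $d$, on every continuum other than a segment.

Finally, the constant of Jatar and Ng is asymptotic to $d^2/2$. We improve it by a fixed factor in large degree. The proof does not give a numerical value for this factor.

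**Theorem 4.** *There are absolute constants $\eta>0$ and $d_0$ with the following property. Let $d\ge d_0$, let $f\in\mathcal P_d$ be nonconstant, and let $E$ be the closure of a component of $\{|f|<1\}$ on which $f$ is univalent. Then $\operatorname{cap}E\,\|f'\|_E\le(\frac12-\eta)d^2$.*

### Sources of the methods

Projecting the zeros circularly, and then moving real zeros until a Chebyshev polynomial appears, are ideas of Eremenko and Lempert [EL]. The new step is the treatment of distant zeros in Steps 1 and 2 of §3. It replaces quasiconformal deformation and produces $t_d(E)$. Closing the gaps of a real set goes back to Pólya and Remez. Lemma 2 uses a device from the classical theory of the minimum modulus. The rescaling in §5 follows the idea of Hayman's regularity theorem for univalent functions (see [Du, Chapter 5]).

## 2. Polynomials with real zeros

Write $p\ll q$ if $|p^{(k)}(0)|\le q^{(k)}(0)$ for all $k\ge0$. This relation is preserved by products, and by the substitution $z\mapsto z+\gamma$ with $\gamma\ge0$.

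Let $x_1=\cos\frac\pi{2d}$ be the largest zero of $T_d$. On $[x_1,\infty)$ every $T_d^{(k)}$ is nonnegative and nondecreasing, and it is strictly increasing if $k<d$.

We use Chebyshev's theorem: a monic polynomial of degree $d$ has norm at least $2(\ell/4)^d$ on an interval of length $\ell$.

**Lemma 1.** *Let $H(z)=2^{d-1}\lambda^d\prod_{j=1}^d(z+u_j)$, where $\lambda>0$ and $0\le u_1\le\dots\le u_d$. Suppose that $|H|\le1$ on $[-u_d,0]$, and define $x\in[x_1,1]$ by $T_d(x)=H(0)$. Then*
$$H(z)\ll T_d(x+\lambda z).$$
*If $H(0)>0$ and the two sides have the same $k$-th derivative at $0$ for some $1\le k\le d-1$, then they are identical.*

*Proof.* By scaling, assume $\lambda=1$. The case $d=1$ is trivial, so let $d\ge2$. Call
$$Q(z)=2^{d-1}\prod_{j=1}^d(z+v_j),\qquad 0\le v_1\le\dots\le v_d,$$
*admissible* if $Q(0)=H(0)$ and $|Q|\le1$ on $[-v_d,0]$. Chebyshev's theorem gives $v_d\le2$, so the admissible polynomials form a compact set. For an admissible $Q$ there are two cases.

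*Case A: $\max|Q|=1$ on each interval $[-v_{i+1},-v_i]$, $1\le i<d$.* Then the zeros are simple. Let $\alpha<-v_d$ and $\beta>-v_1$ be the points where $|Q|=1$. We have $|Q|\le 1$ on $[\alpha,\beta]$, and $Q$ takes the values $\pm1$ alternately at $d+1$ points of this interval. By the alternation theorem, $Q$ is $T_d$ transplanted to $[\alpha,\beta]$. The leading coefficient forces $\beta-\alpha=2$. Since the zeros are nonpositive and $Q(0)=H(0)$, we get $Q(z)=T_d(x+z)$.

*Case B: $|Q|<1$ on some $I=[-v_{i+1},-v_i]$, which may be a single point.* Write $Q=qS$ with $q(z)=(z+v_i)(z+v_{i+1})$, and for $\varepsilon>0$ put
$$Q_\varepsilon(z)=(q(z)+\varepsilon z)S(z).$$
The quadratic $q(z)+\varepsilon z$ has real nonpositive zeros. They are the endpoints of an interval $I_\varepsilon\supset I$ that shrinks to $I$ as $\varepsilon\to0$. Hence $|Q_\varepsilon|<1$ on $I_\varepsilon$ for small $\varepsilon$.

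At a point $y\le0$ outside $I_\varepsilon$ we have $0<q(y)+\varepsilon y\le q(y)$, so $|Q_\varepsilon(y)|\le|Q(y)|$. Thus $|Q_\varepsilon|\le1$ on the interval $[-v_d,0]\cup I_\varepsilon$, which contains all its zeros. Also $Q_\varepsilon(0)=Q(0)$. So $Q_\varepsilon$ is admissible.

The difference $Q_\varepsilon-Q=\varepsilon zS$ has nonnegative coefficients, and its coefficient of $z^{d-1}$ is positive. If $H(0)>0$, its coefficients of $z,\dots,z^{d-1}$ are all positive.

Now, among the admissible $Q$ with $H\ll Q$, choose one with the largest coefficient of $z^{d-1}$. Case B is impossible for it, so $Q=T_d(x+z)$. This proves the first assertion.

If $H(0)>0$ and $H\ne T_d(x+z)$, then $H$ itself falls under Case B. Applying the first assertion to $H_\varepsilon$ gives $H^{(k)}(0)<H_\varepsilon^{(k)}(0)\le T_d^{(k)}(x)$ for $1\le k\le d-1$. ∎

## 3. Proofs of Theorems 2 and 1

### Proof of Theorem 2

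Normalize so that $z_0=0$, $\|f\|_E=1$ and $\rho=1$. Thus $t_d(E)=2^{1-d}$. Put
$$K=\{|z|:z\in E\},\qquad R=\max K,\qquad \gamma=\gamma_E(0)=R-|K|,$$
where $|K|$ is Lebesgue measure. Write $f(z)=a\prod_{j=1}^m(z-z_j)$ with $m\le d$, and let $r_j=|z_j|$.

**Step 1: a majorant with zeros in $[-R,0]$.** Define
$$G(z)=|a|\,\Big(1+\frac zR\Big)^{d-m}\prod_{r_j\le R}(z+r_j)\prod_{r_j>R}\Big(\frac{r_j}{R}z+r_j\Big)=A\prod_{j=1}^d(z+s_j).$$
Here $s_j=\min(r_j,R)$ for $j\le m$, $s_j=R$ for $j>m$, and
$$A=|a|R^{m-d}\prod_{r_j>R}\frac{r_j}{R}.$$
Comparing factors gives $f\ll G$ and $G(0)=|f(0)|$.

Let $|z|=s\le R$. Then $0\le1-s/R\le1$ and $|r_j-s|\le|z-z_j|$. For $r_j>R$ we also have $0\le r_j-r_js/R\le r_j-s$. Hence $|G(-s)|\le|f(z)|$, and therefore
$$|G(-s)|\le1\qquad(s\in K). \tag{7}$$

**Step 2: the leading coefficient.** Reflect the distant zeros in the circle $|z|=R$, by setting
$$P(z)=a\,\Big(\frac zR\Big)^{d-m}\prod_{r_j\le R}(z-z_j)\prod_{r_j>R}\frac{\bar z_jz-R^2}{R}.$$
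This polynomial has degree $d$, and its leading coefficient has modulus $A$. For $|z|\le R<r_j$,
$$R^2|z-z_j|^2-|\bar z_jz-R^2|^2=(R^2-|z|^2)(r_j^2-R^2)\ge0.$$
So $|P|\le|f|$ on the disc $|z|\le R$, which contains $E$. It follows that $A\,t_d(E)\le1$, that is,
$$A=2^{d-1}\lambda^d\quad\text{with}\quad0<\lambda\le1. \tag{8}$$

**Step 3: closing the gaps.** For $0\le s\le R$ let $\tau(s)=|K\cap[0,s]|$. This function is 1-Lipschitz and satisfies $s\le\tau(s)+\gamma$. It is constant on each interval of $[0,R]\setminus K$, so $\tau(K)=[0,|K|]$. Put
$$H(z)=A\prod_{j=1}^d(z+\tau(s_j)).$$
By (7), $|H(-\tau(s))|\le|G(-s)|\le1$ for $s\in K$. Thus $|H|\le1$ on $[-|K|,0]$, and this interval contains all zeros of $H$.

Define $x\in[x_1,1]$ by $T_d(x)=H(0)$. Lemma 1 gives
$$f(z)\ll G(z)\ll H(z+\gamma)\ll T_d(x+\lambda\gamma+\lambda z).$$
Together with (8), this yields
$$|f^{(k)}(0)|\le\lambda^kT_d^{(k)}(x+\lambda\gamma)\le T_d^{(k)}(x+\gamma)\le T_d^{(k)}(1+\gamma).$$
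If $\gamma=0$, then $H=G$, so $T_d(x)=|f(0)|$. This proves both assertions. ∎

### Proof of Theorem 1

On a continuum $\gamma_E$ vanishes at every point of $E$, so (4) follows from Theorem 2.

The first bound in (3) is the classical inequality $t_d(E)\ge(\operatorname{cap}E)^d$ [R, §5.5]. For the second we use Pólya's projection argument. Assume that $\operatorname{diam}E=2$ and $\pm1\in E$. Every $y\in[-1,1]$ is the real part of some $z\in E$, and then $\prod|z-\zeta_j|\ge\prod|y-\operatorname{Re}\zeta_j|$ for any $\zeta_1,\dots,\zeta_d$. Chebyshev's theorem gives $t_d(E)\ge2^{1-d}$. This proves (3), and hence (5) and (6).

For $f=T_d$, equality holds in (4) and (6) with $E=[-1,1]$. It holds in (5) with $E=L_d$, which is a continuum of capacity $2^{1/d-1}$.

The condition stated for equality in (4) is clearly sufficient. Conversely, suppose that equality is attained at $z_0\in E$ for some $1\le k<d$, and normalize as above. Then
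$$T_d^{(k)}(1)=|f^{(k)}(0)|\le G^{(k)}(0)\le\lambda^kT_d^{(k)}(x).$$
So $\lambda=x=1$ and $|f(0)|=G(0)=1$. By Lemma 1, $G(z)=T_d(1+z)$.

Let $e_k$ be the $k$-th elementary symmetric function of $d$ variables, and set $1/z_j=1/r_j=0$ for $j>m$. Equality must hold throughout the chain
$$|e_k(1/z_1,\dots,1/z_d)|\le e_k(1/r_1,\dots,1/r_d)\le e_k(1/s_1,\dots,1/s_d).$$
Since $1/r_j\le1/s_j$ and all $1/s_j$ are positive, the second equality gives $m=d$ and $r_j=s_j$ for all $j$. The first equality shows that all products of $k$ of the $z_j$ have the same argument. As $1\le k<d$, all the $z_j$ have the same argument.

After a rotation, $f$ is therefore a unimodular multiple of $T_d(1+z)$. Since $0\in E$, $\|f\|_E=1$ and $\rho_d(E)=1$, a translation gives the stated form. ∎

## 4. A lemma on entire functions

We use Bernstein's inequality [Bo, Chapter 11]. If $V$ is entire of exponential type at most $\kappa>0$ and $|V|\le1$ on $\mathbb R$, then $|V'|\le\kappa$ on $\mathbb R$. Equality at a point is possible only if $V$ is a linear combination of $e^{i\kappa x}$ and $e^{-i\kappa x}$.

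**Lemma 2.** *Let $\kappa>0$, and let $F$ be an entire function with*
$$|F(w)|\le e^{\kappa\sqrt{|w|}}\quad(w\in\mathbb C),\qquad \min_{|w|=r}|F(w)|\le1\quad(r>0).$$
*Then $|F^{(k)}(0)|\le k!\,\kappa^{2k}/(2k)!$ for all $k\ge1$. If equality holds for $k=1$, then $F(w)=\alpha\cosh(\kappa\sqrt{\beta w})$ with $|\alpha|=|\beta|=1$.*

*Proof.* Assume $F\not\equiv0$. By Hadamard's theorem, $F(w)=Cw^m\prod(1-w/w_j)$, and the zeros have exponent of convergence at most $1/2$. The function
$$F_*(w)=|C|\,w^m\prod(1+w/|w_j|)$$
has order at most $1/2$, and $F\ll F_*$. For $|w|=r$, comparing factors gives
$$|F_*(-r)|\le|F(w)|,\qquad |F_*(r)F_*(-r)|\le|F(w)F(-w)|.$$
Choose $w$ with $|F(w)|\le1$. We find that $|F_*|\le1$ on the negative axis, and that $U(w)=F_*(w)F_*(-w)$ satisfies $|U(x)|\le e^{\kappa\sqrt{|x|}}$ for real $x$.

With the principal square root, $U(w)\exp(-\kappa\sqrt{-2iw})$ is bounded by 1 on $\mathbb R$ and has order less than 1 in the upper half-plane. By the Phragmén–Lindelöf principle it is bounded by 1 there. Hence, for $y>0$,
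$$|F_*(\pm iy)|=|U(iy)|^{1/2}\le e^{\kappa\sqrt{y/2}}.$$
This says that $F_*(w)e^{-\kappa\sqrt w}$ is bounded by 1 on the imaginary axis. By the same principle it is bounded by 1 in the right half-plane. Since $F_*$ has nonnegative coefficients, $|F_*(w)|\le F_*(|w|)\le e^{\kappa\sqrt{|w|}}$ for all $w$.

Thus $V(x)=F_*(-x^2)$ has exponential type at most $\kappa$, and $|V|\le1$ on $\mathbb R$. Repeated use of Bernstein's inequality gives
$$\frac{(2k)!}{k!}|F^{(k)}(0)|\le\frac{(2k)!}{k!}F_*^{(k)}(0)=|V^{(2k)}(0)|\le\kappa^{2k}.$$

Suppose that equality holds for $k=1$. Then $V''(0)=-\kappa^2$. The equality case of Bernstein's inequality, applied to the odd function $V'/\kappa$, gives $V'=-\kappa\sin\kappa x$. Since $|V|\le1$, it follows that $V=\cos\kappa x$, so $F_*(w)=\cosh(\kappa\sqrt w)$. In particular $m=0$ and $|C|=1$. Finally, $|F'(0)|=F_*'(0)$ means that $|\sum1/w_j|=\sum1/|w_j|$. So all the $w_j$ lie on one ray from the origin, and $F$ has the stated form. ∎

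## 5. Proof of Theorem 3

### 5.1. The constant $\Lambda$

Let $c=\operatorname{cap}E$. Let $\psi$ map $\{|\zeta|>1\}$ conformally onto $\Omega$ with $\psi(\infty)=\infty$. Put $p(s)=\psi(e^s)$ for $\operatorname{Re}s>0$, so that $g(p(s))=\operatorname{Re}s$.

A univalent function $h$ in the unit disc with $h(0)=0$ satisfies
$$\left|\frac{wh'(w)}{h(w)}\right|\le\frac{1+|w|}{1-|w|}.$$
Equality at a point $w\ne0$ occurs only for multiples of rotated Koebe functions [Du, Chapter 2]. Taking $h(w)=1/(\psi(1/w)-z)$ with $z\in E$, we get
$$\left|\frac{p'(s)}{p(s)-z}\right|\le\coth\frac{\operatorname{Re}s}{2}\qquad(z\in E). \tag{9}$$
The logarithmic derivative of $\cosh t-1$ is $\coth(t/2)$. Hence, for $z\in E$ and real $\theta$, the function
$$t\mapsto\frac{|p(t+i\theta)-z|}{\cosh t-1} \tag{10}$$
is nonincreasing. It tends to $2c$ as $t\to\infty$.

Minimizing over $z$ and $\theta$, we see that $\delta(t)/(\cosh t-1)$ is nonincreasing and at least $2c$. So $\Lambda=\Lambda(E)$ exists and lies in $[0,1/(2c)]$. Also $\delta(t)\ge ct^2$, which gives
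$$g(z)\le\sqrt{\operatorname{dist}(z,E)/c}\qquad(z\in\mathbb C). \tag{11}$$

Suppose that $\Lambda>0$. Take $t_n\to0$ and pairs $(z_n,\theta_n)\in E\times[0,2\pi]$ realizing $\delta(t_n)$. Passing to a subsequence, assume that they converge to $(z_*,\theta_*)$. For the pair $(z_n,\theta_n)$, the function (10) is at most $1/\Lambda$ on $[t_n,\infty)$. So for $(z_*,\theta_*)$ it is at most $1/\Lambda$ on $(0,\infty)$. Translating $E$ and rotating $\zeta$, we may assume that $z_*=0$ and $\theta_*=0$. Then $0\in E$ and
$$\delta(t)\le|p(t)|\le\frac{\cosh t-1}{\Lambda},\qquad\text{so}\qquad |p(t)|\sim\delta(t)\sim\frac{t^2}{2\Lambda}\quad(t\to0). \tag{12}$$

If $\Lambda=1/(2c)$, then (10) is constant for this pair, so equality holds in (9). Then $h$ is a multiple of a rotated Koebe function. Thus $\mathbb C\setminus\Omega$ is a segment, and $E$ equals that segment. Conversely, $E=[-1,1]$ has $\delta(t)=\cosh t-1$ and $\Lambda=1=1/(2c)$.

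### 5.2. The upper bound

Fix $\kappa>\sqrt{2\Lambda}$. For small $t$ we have $\delta(t)\ge t^2/\kappa^2$. By (11), $g$ is small near $E$. Hence $g(z)\le\kappa\sqrt{\operatorname{dist}(z,E)}$ in a neighbourhood of $E$.

Choose $f_d\in\mathcal P_d$ and $z_d\in E$ with $\|f_d\|_E\le1$ and $|f_d^{(k)}(z_d)|=M_{d,k}(E)$. Put
$$F_d(w)=f_d(z_d+w/d^2).$$
The Bernstein–Walsh inequality $|f_d|\le e^{dg}$ [R, §5.5] shows that $|F_d(w)|\le e^{\kappa\sqrt{|w|}}$ on any fixed disc, once $d$ is large. So $(F_d)$ is a normal family.

Since $E$ is connected, it meets the circle $|z-z_d|=r/d^2$ whenever $r/d^2\le\frac12\operatorname{diam}E$. Hence every subsequential limit of $(F_d)$ satisfies the hypotheses of Lemma 2. Applying the lemma and letting $\kappa\downarrow\sqrt{2\Lambda}$, we obtain
$$\limsup_{d\to\infty}\frac{M_{d,k}(E)}{d^{2k}}\le\frac{k!\,(2\Lambda)^k}{(2k)!}=\frac{\Lambda^k}{(2k-1)!!}.$$

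### 5.3. The lower bound

We may assume that $\Lambda>0$ and that (12) holds.

**Rescaling the conformal map.** Put $p_d(s)=p(s/d)/p(1/d)$. We claim that
$$p_d(s)\to s^2\quad\text{locally uniformly in }\operatorname{Re}s>0. \tag{13}$$
Indeed, $p_d(1)=1$, and (9) gives
$$\left|\frac{p_d'(s)}{p_d(s)}\right|\le \frac1d\coth\frac{\operatorname{Re}s}{2d}\longrightarrow\frac{2}{\operatorname{Re}s}.$$
So the family is normal. By (12), any limit $P$ satisfies $|P(t)|=t^2$ for $t>0$, and hence $\operatorname{Re}(P'/P)(t)=2/t$. Since also $|(P'/P)(t)|\le2/t$, we get $(P'/P)(t)=2/t$. With $P(1)=1$ this proves (13).

**The test polynomials.** The Faber polynomials $\Phi_n$, of degree $n$, are defined by
$$\frac{p'(s)}{p(s)-z}=\sum_{n\ge0}\Phi_n(z)e^{-ns},\qquad\operatorname{Re}s>g(z).$$
Let $\chi\ge0$ be a smooth function with compact support in $(0,1)$ and $\int\chi=1$. Put
$$f_d=\frac1{2d}\sum_n\chi(n/d)\,\Phi_n\in\mathcal P_d,$$
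$$Q_d(s)=\frac1d\sum_n\chi(n/d)e^{ns/d},\qquad Q(s)=\int_0^1\chi(u)e^{us}\,du.$$
Express $\Phi_n(z)$ as a Fourier coefficient on the line $\operatorname{Re}s=1/d$ and rescale. For $z=p(1/d)w$ in a neighbourhood of $E$, this gives
$$f_d(z)=\frac1{4\pi}\int_{-\pi d}^{\pi d}\frac{p_d'(s)}{p_d(s)-w}\,Q_d(s)\,dy,\qquad s=1+iy. \tag{14}$$

For $z\in E$, (9) bounds the fraction in (14) by $d^{-1}\coth(1/(2d))\le3$. We have $Q_d\to Q$ pointwise. Two summations by parts, together with $|1-e^{iy/d}|\ge2|y|/(\pi d)$, give
$$|Q_d(1+iy)|\le \frac{C}{1+y^2}\qquad(|y|\le\pi d),$$
where $C$ depends only on $\chi$. So dominated convergence applies to (14).

Integration by parts gives $Q(s)=O(|s|^{-2})$ in the half-plane $\operatorname{Re}s\le1$. The limiting integrals below can therefore be evaluated by residues in that half-plane.

**The norm of $f_d$.** Choose $z_d\in E$ with $|f_d(z_d)|=\|f_d\|_E$, and put $w_d=z_d/p(1/d)$. Consider any subsequence along which $w_d$ converges on the Riemann sphere.

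If $w_d\to\infty$, then (13) and (14) give $f_d(z_d)\to0$.

Suppose instead that $w_d\to w\in\mathbb C$. Since $p_d$ omits the value $w_d$, Hurwitz's theorem shows that $s^2$ omits $w$ in the right half-plane. So $w=-x^2$ with $x$ real, and
$$f_d(z_d)\to\frac1{2\pi i}\int_{\operatorname{Re}s=1}\frac{s\,Q(s)}{s^2+x^2}\,ds=\frac{Q(ix)+Q(-ix)}2=\int_0^1\chi(u)\cos(ux)\,du.$$
This number has modulus at most 1. Therefore $\limsup\|f_d\|_E\le1$.

**The derivatives of $f_d$.** Differentiate (14) $k$ times at $w=0$. By (12), $|p_d(1+iy)|\ge\delta(1/d)/|p(1/d)|\to1$. So dominated convergence applies again:
$$p(1/d)^kf_d^{(k)}(0)=\frac{k!}{4\pi}\int_{-\pi d}^{\pi d}\frac{p_d'(s)}{p_d(s)^{k+1}}Q_d(s)\,dy\ \longrightarrow\ \frac{k!}{2\pi i}\int_{\operatorname{Re}s=1}\frac{Q(s)}{s^{2k+1}}\,ds .$$
The limit equals $\frac{k!}{(2k)!}\int_0^1\chi(u)u^{2k}\,du$. Since $|p(1/d)|\sim1/(2\Lambda d^2)$, we conclude that
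$$\liminf_{d\to\infty}\frac{M_{d,k}(E)}{d^{2k}}\ge\frac{\Lambda^k}{(2k-1)!!}\int_0^1\chi(u)u^{2k}\,du .$$
Letting the support of $\chi$ shrink to the point 1 completes the proof. ∎

## 6. Proof of Theorem 4

Suppose that the theorem is false. Then, along a sequence $d\to\infty$, there are polynomials $f_d\in\mathcal P_d$, sets $E_d$ as in the statement, and points $z_d\in E_d$ such that, after scaling,
$$\operatorname{cap}E_d=\tfrac12,\qquad \liminf|f_d'(z_d)|/d^2\ge1.$$
Note that $\operatorname{diam}E_d\ge\operatorname{cap}E_d=\frac12$.

Put $F_d(w)=f_d(z_d+w/d^2)$. This function is univalent on a component $D_d$ of $\{|F_d|<1\}$, with $0\in\overline{D_d}$ and $\operatorname{diam}D_d\to\infty$. By (11) and the Bernstein–Walsh inequality, $|F_d(w)|\le e^{\sqrt{2|w|}}$.

As in §5.2, a subsequence converges locally uniformly to a function $F$ that satisfies the hypotheses of Lemma 2 with $\kappa=\sqrt2$. Since $|F'(0)|\ge1$, equality holds in that lemma. After rotations we may therefore assume that
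$$F(w)=\cosh\sqrt{2w}.$$

Let $\Gamma'$ and $\Gamma''$ be the images of the segments $[-1+i\pi,\,1+i\pi]$ and $[1-i\pi,\,1+i\pi]$ under $x\mapsto x^2/2$. Together they form a closed curve that winds once around 0. On $\Gamma''$ we have $|F|\ge\sinh1>1$. Near $\Gamma'$, write $w=(u+i\pi)^2/2$. Then
$$F=-\cosh u=-(1+\xi^2),\qquad \xi=\sqrt2\sinh(u/2).$$
The function $\xi$ is a conformal coordinate in a simply connected neighbourhood of $\Gamma'$. It maps $\Gamma'$ onto a real segment $J$ centred at 0.

For large $d$, Hurwitz's theorem gives a critical point $b_d$ of $F_d$ that tends to the point $\xi=0$. The function $F_d/F_d(b_d)-1$ tends to $\xi^2$, so its only zero near $\Gamma'$ is the double zero at $b_d$. Hence
$$F_d=F_d(b_d)(1+\xi_d^2),$$
where $\xi_d$ is holomorphic and $\xi_d\to\xi$ uniformly near $\Gamma'$.

The arc $\Gamma_d'=\xi_d^{-1}(J)$ passes through $b_d$ and converges to $\Gamma'$. Join its endpoints to those of $\Gamma''$ by short segments. This produces uniformly bounded closed curves $\Gamma_d$ that wind once around 0, with $|F_d|>1$ on $\Gamma_d\setminus\Gamma_d'$.

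On $\Gamma_d'$ we have $|F_d|=|F_d(b_d)|(1+\xi_d^2)$ with $\xi_d$ real. So $\Gamma_d\cap\{|F_d|<1\}$ is either empty or an arc containing $b_d$.

The connected set $D_d$ has points arbitrarily close to 0, and its diameter tends to infinity. It must therefore meet $\Gamma_d$ for large $d$. It then contains that whole arc, and in particular the critical point $b_d$. This contradicts the univalence of $F_d$ on $D_d$. ∎
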